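\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\RH}{\mathbb RH^2}
\newcommand{\CH}{\mathbb CH^2}
\newcommand{\Ms}{\mathcal M_s(\RR)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Flat discs and real moduli of five points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Binary quintics, real moduli spaces, flat cone metrics, triangle groups}

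\begin{abstract}
De Gaay Fortman proved that the period map makes the moduli space of stable real binary
quintics into the hyperbolic triangle with angles $\pi/3$, $\pi/5$, $\pi/10$. We give an
elementary proof. A real quintic determines a flat disc. Cutting this disc at a point
farthest from its boundary shows that it arises from one fixed Euclidean triangle by
trimming two corners. The signed sizes of the two trimmings are Klein coordinates on the
whole moduli space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When periods give a complex moduli space a complex hyperbolic metric, each component of
the corresponding real moduli space inherits a real hyperbolic metric. Allcock, Carlson
and Toledo discovered that these components can fit together, along the discriminant, into
a single complete hyperbolic orbifold. This happens for cubic surfaces \cite{ACT10} and for
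binary sextics \cite{ACT07}. De Gaay Fortman \cite{dGF25} showed that it also happens for
binary quintics, and determined the orbifold. The purpose of this paper is to prove his
theorem by Euclidean plane geometry.

Let $X_s(\RR)$ be the space of non-zero real binary quintics with no root of multiplicity
three or more, and let $X_0(\RR)$ be the subspace of those with simple roots. Put
\[
\Ms=\GL_2(\RR)\bs X_s(\RR)\ \supset\ \GL_2(\RR)\bs X_0(\RR)
=\mathscr M_0\sqcup\mathscr M_1\sqcup\mathscr M_2,
\]
where the quintics in $\mathscr M_j$ have $j$ pairs of non-real roots. The periods of $dx/z$
on the curve $z^5=F(x,1)^2$ define a multivalued map to the complex hyperbolic plane. By
pull-back, each orbifold $\mathscr M_j$ acquires a metric, which we call the \emph{period
metric} (see Section~\ref{sec:period}). Write $\lambda=(\sqrt5-1)/2$. The following two
statements are Theorems 1.1 and 1.2 of \cite{dGF25}. The second is the main result of that
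paper.

\begin{theorem}[de Gaay Fortman]\label{thm:smooth}
For $j=0,1,2$, there is an isomorphism of real analytic orbifolds
\begin{equation}\label{eq:smooth}
\pi_j\colon\mathscr M_j\xrightarrow{\ \sim\ }P\Gamma_j\bs(\RH-\mathscr H_j)
\end{equation}
induced by the period map, in which $P\Gamma_j$ is the arithmetic lattice
$\PO(q_j,\ZZ[\lambda])$ of the form \eqref{eq:forms}, and $\mathscr H_j$ is a union of
geodesic subspaces.
\end{theorem}

\begin{theorem}[de Gaay Fortman]\label{thm:main}
The period metrics on the $\mathscr M_j$ extend to a complete hyperbolic metric on $\Ms$.
For this metric there is an isometry $\Ms\cong\Gamma_{3,5,10}\bs\RH$, where
\[
\Gamma_{3,5,10}=\langle a,b,c\mid a^2=b^2=c^2=(ab)^3=(ac)^5=(bc)^{10}=1\rangle .
\]
It extends the isomorphisms \eqref{eq:smooth}, through an open embedding of hyperbolic
orbifolds $\coprod_jP\Gamma_j\bs(\RH-\mathscr H_j)\hookrightarrow\Gamma_{3,5,10}\bs\RH$.
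Thus $\Ms$ is isometric to the hyperbolic triangle with angles $\pi/3$, $\pi/5$, $\pi/10$.
\end{theorem}

We prove Theorem~\ref{thm:main} by writing down the isometry. Take for $\RH$ the Klein
model on the disc $s^2+t^2<\sqrt5$, put $\tau=\tan(\pi/5)$, and define
\[
\Delta=\{(s,t): -1\le s\le t\le\tau\},\qquad Z=\{st=0\}\cup\{(-1,-1)\}.
\]
The axes cut $\Delta$ into the polygons $\Delta_0$, $\Delta_1$, $\Delta_2$ on which,
respectively, $0\le s$, $s\le0\le t$, and $t\le0$. To a point of $\Delta$ we attach a flat
disc $D(s,t)$ by trimming two corners of a Euclidean triangle, as in Figure~\ref{fig}. A
positive parameter produces two corners, which correspond to two real roots. A negative
parameter produces a cone point, which corresponds to a conjugate pair of roots.

\begin{theorem}\label{thm:explicit}
The triangle $\Delta$ has angles $\pi/3$, $\pi/5$, $\pi/10$, so that
$\Delta=\Gamma_{3,5,10}\bs\RH$. The discs $D(s,t)$ define a homeomorphism
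$\Phi\colon\Delta\to\Ms$. For each $j$, it restricts to an isometric isomorphism of real
analytic orbifolds from the open suborbifold $\Delta_j-Z$ of $\Delta$ onto $\mathscr M_j$
with its period metric.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!30] (-3.078,0)--(-1.231,0)--(-1.231,0.6)--(-1.584,1.085)--cycle;
\fill[gray!30] (3.078,0)--(1.784,0)--(2.031,0.761)--cycle;
\draw (-3.078,0)--(3.078,0)--(0,2.236)--cycle;
\draw[dotted] (0,1) circle (1);
\draw[dashed] (0,1)--(0,0) (0,1)--(0.588,1.809) (0,1)--(-0.588,1.809);
\draw[very thick] (-1.231,0)--(-1.231,0.6)--(-1.584,1.085);
\draw (1.784,0)--(2.031,0.761);
\node[right] at (0,0.92) {$o$};
\node at (0,1.65) {$J$};
\node[left] at (-1.2,0.3) {\small$|s|$};
\node[left] at (1.93,0.42) {\small$2t$};
\begin{scope}[shift={(6.1,1.3)},scale=1.3]
\draw (-1,-1)--(-1,0.727)--(0.727,0.727)--cycle;
\draw[dashed] (-1,0)--(0,0)--(0,0.727);
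\fill (-1,-1) circle (0.03);
\node at (0.22,0.52) {\small$\Delta_0$};
\node at (-0.5,0.36) {\small$\Delta_1$};
\node at (-0.68,-0.3) {\small$\Delta_2$};
\node[left] at (-1,0.727) {\small$\pi/3$};
\node[right] at (0.727,0.727) {\small$\pi/5$};
\node[left] at (-1,-1) {\small$\pi/10$};
\end{scope}
\end{tikzpicture}
\caption{Left: the disc $D(s,t)$ for $s<0<t$. The shaded pieces are removed and the two
thick edges are glued. Right: the triangle $\Delta$ in Klein coordinates, labelled with its
hyperbolic angles.}\label{fig}
\end{figure}

\begin{remarks}
(i) The proof in \cite{dGF25} starts from the Deligne--Mostow uniformization of the stable
complex moduli space and the computation of its monodromy group. It applies the general
gluing theorem of \cite{dGF23}, and then recognizes the resulting orbifold by classifying
automorphism groups of quintics and determining the topology of $\Ms$. None of these steps
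is needed here. From the theory of periods we use only the local facts that define the
period metric.

(ii) The closest earlier method is Thurston's \cite{Thu98}. We take from him the use of
flat cone metrics, the area as hermitian form, and the idea of diagonalizing the area by
removing corners from a triangle. Both of our trimmings are real forms of his surgery that
replaces two cone points by one \cite[\S\S1--2]{Thu98}. When all the roots are real, the
disc is a convex polygon. Spaces of such polygons were studied by Bavard and Ghys
\cite{BG92} and by Kojima, Nishi and Yamashita \cite{KNY99}, and the triangle $\Delta_0$ was
found by Ap\'ery and Yoshida \cite{AY98}. What we add is
Proposition~\ref{prop:classification}, which gives one normal form for the three components
and the discriminant together.

(iii) Lemma~\ref{lem:angles} also gives the angles of the three pieces $\Delta_j$, which are
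the subject of \cite[Theorem 1.3]{dGF25}.
\end{remarks}

\subsection{Overview of this paper}
Section~\ref{sec:prelim} translates real quintics into flat discs and recalls the period
metric. In Section~\ref{sec:classification} we classify the discs and obtain the
homeomorphism $\Phi$. In Section~\ref{sec:triangle} we compute the metric and prove
Theorems~\ref{thm:explicit} and~\ref{thm:main}. Theorem~\ref{thm:smooth} enters only into
the wording of Theorem~\ref{thm:main}. We deduce it from Theorem~\ref{thm:explicit} in
Section~\ref{sec:arithmetic}, so that no result of \cite{dGF25} is assumed.

\section{Notation}\label{sec:notation}

Put $\kappa=\cot(\pi/10)$. We use the identities
\[
\tau^2=5-2\sqrt5,\qquad 2\kappa+\tau=\sqrt5\,\kappa,\qquad 1/\sin(\pi/10)=1+\sqrt5 .
\]
For $s\in\RR$, write $s^\pm=\max(\pm s,0)$. The plane $\RH$ is the space of negative lines
for the form $s^2+t^2-\sqrt5\,r^2$ in the variables $(r,s,t)$, viewed in the chart $r=1$. In
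both $\RH$ and $\CH$, distance is normalized by
$\cosh^2\operatorname{dist}([v],[w])=|\langle v,w\rangle|^2/(\langle v,v\rangle\langle w,w\rangle)$.

A compact polygon in $\RH$ whose angles are submultiples of $\pi$ is regarded as an
orbifold by means of Poincar\'e's theorem \cite[\S7.1]{Rat06}: the reflections in its sides
generate a discrete group with the Coxeter presentation, the polygon maps isometrically onto
the quotient, and the stabilizer of a point of the polygon is generated by the reflections
in the sides through that point.

\section{Preliminaries on flat discs and periods}\label{sec:prelim}

This section collects standard material. We include the proofs that concern the real
structure.

\subsection{The flat disc of a real binary quintic}
On a surface glued from finitely many Euclidean triangles, the \emph{curvature} of a point
with total angle $\theta$ is $2\pi-\theta$ in the interior and $\pi-\theta$ on the boundary.
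A point has \emph{weight} $w$ if its curvature is $2\pi w/5$.

\begin{definition}
A \emph{quintic disc} is such a surface, homeomorphic to a closed disc, whose boundary
points have weight $0$, $1$ or $2$ and whose interior points have weight $0$, $2$ or $4$.
The points of positive weight are \emph{singular}. They are called \emph{corners} on the
boundary and \emph{cone points} in the interior.
\end{definition}

By Gauss--Bonnet, the weights add up to five. For $F\in X_s(\RR)$, the length element
\begin{equation}\label{eq:metric}
|F(x,y)|^{-2/5}\,|y\,dx-x\,dy|
\end{equation}
defines a flat metric on $\PP^1(\CC)$, with angle $2\pi(1-2m/5)$ at a root of multiplicity
$m$. Complex conjugation is an isometry, so the closed upper half-plane is a quintic disc
$D_F$. A real root of multiplicity $m$ gives a corner of weight $m$, and a conjugate pair of
such roots gives a cone point of weight $2m$.

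\begin{lemma}[compare \cite{Tro86}]\label{lem:dictionary}
The assignment $F\mapsto D_F$ is a bijection from $\Ms$ to the set of similarity classes of
quintic discs.
\end{lemma}

\begin{proof}
An element $g\in\GL_2(\RR)$, followed by conjugation if $\det g<0$, gives a similarity
$D_F\to D_{gF}$. Conversely, the double of a quintic disc $D$ is a Riemann surface of genus
zero, with an anti-holomorphic involution that has fixed points. It can therefore be
identified with $\PP^1(\CC)$ and its conjugation, uniquely up to $\PGL_2(\RR)$. The singular
points, with the multiplicities prescribed by their angles, are the roots of some
$F\in X_s(\RR)$. The class of $F$ depends only on the similarity class of $D$, since every
real scalar is a fifth power. The logarithm of the ratio of \eqref{eq:metric} to the metric
of the double is bounded, and harmonic outside a finite set. Hence it is constant, and $D$
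is similar to $D_F$.
\end{proof}

\subsection{Continuity and compactness}
The \emph{depth} $\delta(x)$ of a point of a quintic disc $D$ is its distance to
$\partial D$. We call $D$ \emph{normalized} if $\max\delta=1$. After rescaling $D$ so that
it is normalized, put
\[
I(D)=(A,\ell,h_1,h_2)\in\RR^4 .
\]
Here $A$ is the area, $\ell$ is the perimeter, and $h_1\ge h_2\ge0$ are the depths of the
cone points. A cone point of weight four is listed twice, and missing entries are zero.

\begin{lemma}\label{lem:continuous}
The space $\Ms$ is compact, and $F\mapsto I(D_F)$ is continuous on it.
\end{lemma}

\begin{proof}
Given $F$, move its roots away from $\infty$. Among the ten triples of roots, choose one of
least Euclidean diameter, and rescale so that this diameter is $1$. As $3+3>5$, the triple
meets its conjugate, so it contains both $u$ and $\bar u$ for some root $u$, possibly real.
A real translation then puts the triple in the disc $|x|\le2$. A limit of such
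configurations has no triple point in $\CC$, because all triples have diameter at least $1$.
It has none at $\infty$, because three roots stay bounded. So a compact subset of
$X_s(\RR)$ meets every orbit.

Now let $F_n\to F$ in $X_s(\RR)$. In a coordinate $x$ near a root of $F$, the density of
the metric of $F_n$ is at most a constant times $|x-a_n|^{-4/5}+|x-b_n|^{-4/5}$, where $a_n$
and $b_n$ are roots of $F_n$. Hence, uniformly for large $n$, the coordinate
$\varepsilon$-discs around the roots of $F$ have diameter $O(\varepsilon^{1/5})$ and area
$O(\varepsilon^{2/5})$, and meet $\PP^1(\RR)$ in length $O(\varepsilon^{1/5})$. Outside
these discs, the ratio of the metrics of $F_n$ and $F$ tends uniformly to $1$. It follows
that the areas and perimeters converge, and that the distance functions converge uniformly
on $\PP^1(\CC)$. The roots converge too, so the maximal depth and the depths of the roots
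converge.
\end{proof}

\subsection{The period metric}\label{sec:period}
For a complex quintic $F$ with simple roots, let $C_F$ be the smooth projective model of
$z^5=F(x,1)^2$. The form $\omega_F=dx/z$ is holomorphic on $C_F$, and $|\omega_F|$ is the
pull-back of \eqref{eq:metric}. Let $V\subset H^1(C_F,\CC)$ be the eigenspace of the deck
group that contains $\omega_F$, with the hermitian form
\[
\langle\xi,\eta\rangle=-\frac i2\int_{C_F}\xi\wedge\bar\eta .
\]
We need two classical facts \cite[\S\S2--3]{DM86}; see also \cite{Loo07}. First, $V$ has
signature $(2,1)$, so its negative lines form a complex hyperbolic plane $\CH$. Second, if
the cohomology groups of nearby curves are identified by parallel transport, the \emph{period
map} $\mathcal P\colon F\mapsto\CC\omega_F$ is a local biholomorphism to $\CH$ from the
moduli space $M_{0,5}$ of five ordered distinct points on $\PP^1(\CC)$.

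Let $N_j\subset M_{0,5}$ be the space of $\PGL_2(\RR)$-orbits of five-tuples that consist of
$j$ conjugate pairs followed by $5-2j$ real points. This is a totally real analytic surface.
The orbifold $\mathscr M_j$ is the quotient of $N_j$ by the group $G_j\subset\mathfrak S_5$
of reorderings that preserve this pattern. Since $\mathfrak S_5$ acts faithfully on
$M_{0,5}$, no non-trivial element of $G_j$ is the identity on an open subset of $N_j$. The
\emph{period metric} is the $G_j$-invariant Riemannian metric on $N_j$ pulled back from
$\CH$ by $\mathcal P$.

\section{The classification of quintic discs}\label{sec:classification}

In this section we construct the discs $D(s,t)$, and show that every quintic disc is similar
to $D(s,t)$ for exactly one $(s,t)\in\Delta$.

\subsection{Trimming a triangle}
Let $T$ be the Euclidean triangle with angles $\pi/5$, $\pi/5$, $3\pi/5$ and inradius $1$,
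placed above its longest side, which is horizontal. The three perpendiculars from the
incentre $o$ to the sides will be called \emph{spokes}. They cut $T$ into a kite $J$ with
angle $2\pi/5$ at $o$, and two copies of a kite $K$ with angle $4\pi/5$ at $o$. Let $v$ be
the vertex of $K$ with angle $\pi/5$, and let $hK$ be the image of $K$ under the homothety
with centre $v$ and ratio $h$. For $-1\le s\le\tau$, define $K_s$ as follows.
\begin{itemize}
\item If $s\ge0$, cut off from $K$ the isosceles triangle with apex $v$ and base $2s$. For
$s>0$, this replaces the corner $v$ of weight two by two corners of weight one.
\item If $s<0$, cut out $|s|K$ and glue together the two new edges, of length $|s|$. This
replaces $v$ by a cone point of weight two.
\end{itemize}
For $s=\tau$ the cut is tangent to the incircle, so $K_\tau$ consists of two adjacent copies
of $J$. For $s=-1$ only the two spokes remain, glued to each other, so $K_{-1}$ is a segment.

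Let $D(s,t)$ be the quintic disc obtained from $T$ by replacing the two copies of $K$ by
$K_s$ and $K_t$. It is isometric to $D(t,s)$. By Lemma~\ref{lem:dictionary}, these discs
define a map
\[
\Phi\colon\Delta\to\Ms .
\]
A corner of weight two occurs exactly when $st=0$, and a cone point of weight four exactly
when $s=t=-1$. Therefore $\Phi^{-1}(\mathscr M_j)=\Delta_j-Z$.

\begin{lemma}\label{lem:invariants}
For $(s,t)\in\Delta$, the disc $D(s,t)$ is normalized, and it has $h_1=s^-$, $h_2=t^-$ and
\begin{equation}\label{eq:area}
A=\kappa(\sqrt5-s^2-t^2),\qquad \ell=2\kappa(\sqrt5-s^--t^-)-2\sqrt5\,(s^++t^+).
\end{equation}
In particular, $(s,t)\mapsto I(D(s,t))$ is a homeomorphism of $\Delta$ onto its image.
\end{lemma}

\begin{proof}
Cut each kite in half along its axis. From any point in one of the halves, the path that
runs outwards parallel to the spoke of that half reaches $\partial D(s,t)$ within length
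$1$. So $\delta\le1$. For $s<0$, the glued edge shows that the cone point of $K_s$ has depth
at most $|s|$.

For the opposite inequalities, let $T'$ be the convex polygon obtained from $T$ by making
only the cuts with non-negative parameter. It contains the incircle of $T$. If $s<0$, it
therefore contains the homothetic circle of radius $|s|$, and the two glued edges are radii
of this circle ending on $\partial T'$. The same holds for $t$. Thus the Euclidean distance
to $\partial T'$ takes equal values at glued points, and defines a $1$-Lipschitz function on
$D(s,t)$ that vanishes on the boundary. This function is a lower bound for $\delta$. It
equals $1$ at $o$, and $|s|$ or $|t|$ at the respective cone points.

The triangle $T$ has area $2\kappa+\tau=\sqrt5\kappa$ and perimeter $2\sqrt5\kappa$. Passing
from $K$ to $K_s$ removes area $\kappa s^2$, \emph{whatever the sign of $s$}. It shortens the
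boundary by $2\kappa|s|$ if $s<0$, and by $2s/\sin(\pi/10)-2s=2\sqrt5\,s$ if $s\ge0$. This
proves \eqref{eq:area}.

Finally, $I(D(s,t))$ determines $s^-$, $t^-$, $s^++t^+$ and $(s^+)^2+(t^+)^2$. As
$s^+\le t^+$, it determines $(s,t)$. It is continuous in $(s,t)$, and $\Delta$ is compact.
\end{proof}

\subsection{Cutting at the deepest point}
We come to the main step of the proof.

\begin{proposition}\label{prop:classification}
Every normalized quintic disc $D$ is isometric to $D(s,t)$ for some $(s,t)\in\Delta$.
\end{proposition}

\begin{proof}
Call a shortest path from an interior point to $\partial D$ a \emph{drop}. All cone angles
are less than $2\pi$ and all corner angles are less than $\pi$. Hence a drop is straight,
contains no singular point except possibly its starting point, and meets $\partial D$ at a
right angle; otherwise it could be shortened. If two drops meet anywhere other than at a
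common starting point, then one contains the other. Indeed, switching from one to the other
at an interior point gives a drop, which must be straight, and at a common end point both
are perpendicular to $\partial D$.

Choose $o\in D$ with $\delta(o)=1$, and call the drops from $o$ \emph{spokes}. They meet only
at $o$. Consider a region cut out by two spokes. Let $\theta$ be its angle at $o$, and let
its \emph{weight} $w$ be the total weight of the singular points of $D$ in it, other than
$o$. The region has right angles at the feet of the spokes, so Gauss--Bonnet reads
$(\pi-\theta)+\pi+2\pi w/5=2\pi$, that is,
\begin{equation}\label{eq:GB}
\theta=2\pi w/5 .
\end{equation}
Hence there are at most five spokes. They cut $D$ into \emph{sectors}, which satisfy
\eqref{eq:GB}. (If there is just one spoke, the only sector is $D$ slit along it.)

\smallskip\noindent
\textbf{Step 1:} \emph{Every sector has weight one or two.}

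By \eqref{eq:GB}, it suffices to show that $\theta\le\pi$. This is the usual condition at a
maximum of a distance function (compare \cite{GS77}). Suppose that $\theta>\pi$, and let
$x_n\to o$ along the bisector of the sector. Fix a small $\varepsilon>0$ such that the closed
$\varepsilon$-ball around $o$ is a Euclidean cone. Let $y_n$ be the first point at which a
drop from $x_n$ reaches the boundary of this ball. We may assume that $y_n\to y$. From
$\delta(x_n)=|x_ny_n|+\delta(y_n)$ we get $\delta(y)=1-\varepsilon$, so $y$ lies on a spoke.
Every spoke makes an angle of at least $\theta/2>\pi/2$ with the bisector. For large $n$ the
angle $x_noy_n$ therefore exceeds $\pi/2$, and $|x_ny_n|>\varepsilon$. Since
$\delta(y_n)\ge1-\varepsilon$, this gives $\delta(x_n)>1$, a contradiction.

\smallskip\noindent
\textbf{Step 2:} \emph{A sector of weight one is a copy of $J$, and a sector of weight two
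is a copy of $K_s$ with $-1<s\le\tau$.}

A sector with no cone point in its interior has all its angles less than $\pi$, so it is a
convex Euclidean polygon. Its two sides at $o$ have length $1$ and end at right angles. If
its weight is one, it is therefore $J$. If its weight is two, it is $K$, or it is $K$ cut by
a segment that makes angles $3\pi/5$ with both adjacent sides. So it is $K_s$ with $s\ge0$,
and $s\le\tau$ because the cut is at distance at least $1$ from $o$.

Otherwise the sector has weight two, and the only singular point contributing to this weight
is a cone point $c\ne o$, of depth $h\le1$. A drop from $c$ neither contains a spoke nor lies
in one, so it is disjoint from the spokes. Slit the sector along this drop. The result is a
flat hexagon without interior singular points, with angle $4\pi/5$ at $o$, angle $6\pi/5$ at
$c$, and four right angles. Develop it into the plane so that its spokes go to those of $K$.
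The two sides adjacent to the spokes then run along the sides of $K$ towards $v$. The image
of $c$ lies at distance $h$ from each of these two lines, on the same side as $o$, so it is
$v+h(o-v)$. Those two sides of the hexagon thus have length $(1-h)\kappa$, which forces
$h<1$. The boundary of the hexagon is therefore mapped bijectively onto the boundary of the
plane hexagon $K-hK$. By the argument principle, the developing map identifies the two
hexagons. Closing the slit shows that the sector is $K_{-h}$.

\smallskip\noindent
\textbf{Step 3:} \emph{Assembling the sectors.}

If $o$ has weight $2m$, insert $m$ copies of the segment $K_{-1}$ along a spoke, and count
each as a sector of weight two. The weights of the sectors now add up to five, so they are
$(2,2,1)$, $(2,1,1,1)$ or $(1,1,1,1,1)$. Two adjacent copies of $J$ form a copy of $K_\tau$,
which reduces the last two cases to the first. Thus $D$ consists of $J$, $K_s$ and $K_t$
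arranged around $o$, for some $s,t\in[-1,\tau]$. Since $D(s,t)\cong D(t,s)$, we may take
$s\le t$.
\end{proof}

\begin{corollary}\label{cor:homeo}
The map $\Phi\colon\Delta\to\Ms$ is a homeomorphism.
\end{corollary}

\begin{proof}
It is surjective by Proposition~\ref{prop:classification} and injective by
Lemma~\ref{lem:invariants}. By the same lemma, $\Phi^{-1}(F)$ is a continuous function of
$I(D_F)$. So Lemma~\ref{lem:continuous} shows that $\Phi^{-1}$ is a continuous bijection from
a compact space to a Hausdorff space.
\end{proof}

\section{The moduli space as a hyperbolic triangle}\label{sec:triangle}

It remains to find the angles of $\Delta$ and to compare its metric with the period metric.

\subsection{The angles}

\begin{lemma}\label{lem:angles}
The angles of $\Delta$ at $(-1,\tau)$, $(\tau,\tau)$ and $(-1,-1)$ are $\pi/3$, $\pi/5$ and
$\pi/10$. The angles of $\Delta_0$, $\Delta_1$, $\Delta_2$ at the origin are $\pi/4$,
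$\pi/2$, $\pi/4$, and their angles at $(0,\tau)$ and $(-1,0)$ are right angles.
\end{lemma}

\begin{proof}
The vertices lie in $\RH$ because $2<\sqrt5$. The triangle is defined by $a,b,c\ge0$, where
$a=\tau r-t$, $b=r+s$ and $c=t-s$. For the dual Lorentz form, $r,s,t$ are orthogonal, with
squares $-1/\sqrt5,1,1$. Hence
\[
a\cdot a=3-\sqrt5,\quad b\cdot b=1-\tfrac1{\sqrt5},\quad c\cdot c=2,\quad
a\cdot b=-\tfrac\tau{\sqrt5},\quad a\cdot c=b\cdot c=-1 .
\]
The three angles are therefore acute, and their squared cosines are $1/4$, $(3+\sqrt5)/8$ and
$(5+\sqrt5)/8$. These are the values for $\pi/3$, $\pi/5$ and $\pi/10$. The other assertions
hold because $a\cdot s=b\cdot t=0$ and the Klein model is conformal at the origin.
\end{proof}

\subsection{The periods}
The periods of $D(s,t)$ are affine functions of $(s,t)$, and their hermitian norm is a
multiple of the area. This is the content of the next proof.

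\begin{proposition}\label{prop:chart}
Let $p_0\in\Delta_j-Z$, and let $B\subset\RH$ be a small open disc centred at $p_0$. There is
a real analytic isometry $\phi$ from $B$ onto an open subset of $N_j$ that lifts $\Phi$ on
$B\cap\Delta$. Moreover, $\mathcal P\circ\phi$ is the restriction of an isometry $\iota$ from
$\RH$ onto the fixed plane of an anti-holomorphic involution of $\CH$.
\end{proposition}

\begin{proof}
The two closed pieces removed from $T$ to make $D(p_0)$ are disjoint, since at least one of
them misses the spokes. So the same trimmings can be made for all $p=(s,t)\in B$, whether or
not $p$ lies in $\Delta$. They leave a plane polygon $Q(p)$ whose vertices are affine
functions of $p$, because $s$ and $t$ have constant signs on $B$. Gluing edges as before gives
a quintic disc $D(p)$, of area $\kappa(\sqrt5-s^2-t^2)$.

Triangulate $Q(p_0)$ by diagonals, and use the same diagonals for $Q(p)$. This gives
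piecewise affine homeomorphisms $D(p_0)\to D(p)$. Identify $D(p)$ with a disc $D_{F_p}$ by an
orientation-preserving isometry, in such a way that the images of three fixed boundary points
of $D(p_0)$ are $0,1,\infty$. On the doubles, our homeomorphisms become quasiconformal maps
of $\PP^1(\CC)$ that fix $0,1,\infty$. Such maps depend continuously on their Beltrami
coefficients \cite{AB60}, hence on $p$. The roots of $F_p$ therefore define a continuous map
$\phi\colon B\to N_j$, which lifts $\Phi$ on $B\cap\Delta$. The homeomorphisms lift to a
continuous family $C_{F_{p_0}}\to C_{F_p}$, which realizes parallel transport on cohomology.
This family commutes with the deck group and with $\sigma(x,z)=(\bar x,\bar z)$.

The curve $C_{F_p}$ is tiled by ten copies of $Q(p)$. On the copy over the upper half-plane
where $z>0$ along the horizontal base, $\omega_{F_p}$ is the standard one-form of the plane
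$\CC\supset Q(p)$. The other copies are obtained from it by deck transformations, which
multiply $\omega_{F_p}$ by fifth roots of unity, and by $\sigma$, which conjugates
$\omega_{F_p}$. So the integral of $\omega_{F_p}$ along each edge of the tiling is an affine
function of $p$. Consequently, there is an $\RR$-linear map $L\colon\RR^3\to V$ with
$[\omega_{F_p}]=L(1,s,t)$ on $B$, and
\begin{equation}\label{eq:norm}
\langle L(1,s,t),L(1,s,t)\rangle=-10\operatorname{Area}D(p)=10\kappa\,(s^2+t^2-\sqrt5).
\end{equation}

The anti-linear involution $\alpha(\xi)=\overline{\sigma^*\xi}$ of $V$ fixes the image of $L$
pointwise. As $\sigma$ reverses orientation, we have
$\langle\alpha\xi,\alpha\eta\rangle=\overline{\langle\xi,\eta\rangle}$. Thus the hermitian
form is real on the image of $L$. By \eqref{eq:norm} and polarization, its pull-back to
$\RR^3$ is $10\kappa$ times the Lorentz form. So $L$ induces an isometry $\iota$ from $\RH$
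onto the fixed plane of $\alpha$, and $\mathcal P\circ\phi=\iota|_B$.

In particular $\phi$ is injective, and by invariance of domain it is a homeomorphism onto an
open subset of $N_j$. Its inverse $\iota^{-1}\circ\mathcal P$ is a real analytic immersion by
Section~\ref{sec:period}, and it is an isometry by the definition of the period metric.
\end{proof}

\subsection{The orbifold structure}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Lemma~\ref{lem:angles} and Poincar\'e's theorem give $\Delta=\Gamma_{3,5,10}\bs\RH$. By
Corollary~\ref{cor:homeo}, $\Phi$ is a homeomorphism, and it maps the open set $\Delta_j-Z$
onto $\mathscr M_j$. By Proposition~\ref{prop:chart}, it lifts near each
$p_0\in\Delta_j-Z$ to an analytic isometry $\phi$ of charts. We only have to compare the
local groups.

Let $G\subset G_j$ be the stabilizer of $\phi(p_0)$. For $B$ small, $G$ acts faithfully on
$B$ through $\phi$, by isometries that fix $p_0$, and $G\bs B$ is an open subset of
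$\mathscr M_j$. The map $B\cap\Delta\to G\bs B$ is a restriction of $\Phi$, so it is injective
and open. Since $B\cap\Delta$ is a union of radii of $B$, and $G$ permutes the radii, this
map is a homeomorphism.

If $p_0$ is interior to $\Delta$, it follows that $G$ is trivial. Otherwise $G\bs B$ has
non-empty boundary, so the finite group $G\subset\mathrm O(2)$ is generated by reflections.
The two radii bounding $B\cap\Delta$ then lie on mirrors, and no mirror passes between them.
In both cases $G$ is generated by the reflections in the sides of $\Delta$ through $p_0$.
This is the stabilizer of $p_0$ in $\Gamma_{3,5,10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Transport the metric of $\Delta=\Gamma_{3,5,10}\bs\RH$ to $\Ms$ by $\Phi$. It is complete
because $\Delta$ is compact, and it extends the period metrics by
Theorem~\ref{thm:explicit}. The required isometry is $\Phi^{-1}$. Any isomorphisms $\pi_j$ as
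in \eqref{eq:smooth} are isometric for the period metrics, being induced by the period map.
Hence the maps $\Phi^{-1}\circ\pi_j^{-1}$ form an open embedding of hyperbolic orbifolds,
with image $\Delta-Z$, through which $\Phi^{-1}$ extends the $\pi_j$.
\end{proof}

\section{The arithmetic groups}\label{sec:arithmetic}

In this section we read off Theorem~\ref{thm:smooth} from the polygons $\Delta_j$. Put
$d=(5+\sqrt5)/2$, and let $(d_1,d_2)$ be $(1,1)$, $(d,1)$, $(d,d)$ for $j=0,1,2$
respectively. The quadratic forms of \cite{dGF25} are
\begin{equation}\label{eq:forms}
q_j=-\lambda x_0^2+d_1x_1^2+d_2x_2^2 .
\end{equation}
Their Galois conjugates are positive definite, so the groups $\PO(q_j,\ZZ[\lambda])$ are
arithmetic lattices. As $d\lambda=\sqrt5$, the substitution
\[
s=\sqrt{dd_1}\;x_1/x_0,\qquad t=\sqrt{dd_2}\;x_2/x_0
\]
gives $d\cdot q_j=x_0^2(s^2+t^2-\sqrt5)$. We use it to let these lattices act on $\RH$. By
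Lemma~\ref{lem:angles}, the polygon $\Delta_j$ is a fundamental domain for the group $W_j$
generated by the reflections in its sides. For $j=0$, the next lemma is known; see
\cite{Bug84}.

\begin{lemma}\label{lem:arithmetic}
We have $W_j=\PO(q_j,\ZZ[\lambda])$.
\end{lemma}

\begin{proof}
The reflections in the sides through the origin generate the sign changes of $x_1$ and $x_2$,
together with their interchange if $d_1=d_2$. The side $t=\tau$ (for $j=0,1$) is orthogonal
to $(\lambda,0,1)$, and the side $s=-1$ (for $j=1,2$) is orthogonal to $(-\lambda^{-1},1,0)$.
On these vectors $q_j$ takes the values $2\lambda^2$ and $2$. Since $\lambda$ is a unit, all
the generating reflections are integral.

Conversely, let $g$ be an integral isometry of $q_j$. After composing with an element of
$W_j$, we may assume that $x=g(1,0,0)$ represents a point $(s,t)\in\Delta_j$. The equation
$q_j(x)=-\lambda$ gives $d_1x_1^2=\lambda s^2/(\sqrt5-s^2-t^2)$. The Galois conjugate
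equation shows that the conjugate of $d_1x_1^2$ lies in $[0,\lambda^{-1}]$. Writing
$\mathrm N$ for the norm to $\mathbb Q$, we get
\[
\mathrm N(d_1)\,\mathrm N(x_1)^2\le\frac{s^2}{\sqrt5-s^2-t^2}.
\]
If $d_1=1$, the right side is at most $\tau^2/(\sqrt5-\tau^2-1)=\sqrt5/3<1$. If $d_1=d$, it
is at most $1/(\sqrt5-2)<5=\mathrm N(d)$. So $x_1=0$, and in the same way $x_2=0$.

Thus $g$ fixes $(1,0,0)$ up to sign, and restricts to an isometry of $d_1x_1^2+d_2x_2^2$. In
an integral solution of $(d_1/d_2)x_1^2+x_2^2=1$, each summand lies in $[0,1]$ under both
real embeddings, so it is $0$ or $1$. Hence $g(0,0,1)$ is $\pm(0,0,1)$, or possibly
$\pm(0,1,0)$ if $d_1=d_2$. Therefore $\pm g$ is one of the signed permutations found above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $\mathscr H_j=W_j\cdot(Z\cap\Delta_j)$. A side of $\Delta_j$ contained in $Z$ has angles
$\pi/2$ or $\pi/4$ at its ends. So $W_j$ contains the half-turns about both ends, and the
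translates of the side cover the geodesic through it. Thus $\mathscr H_j$ is a union of
geodesics and, for $j=2$, of points. The sides of $\Delta_j$ through a point of $\Delta_j-Z$
lie on the sides of $\Delta$ through that point, and conversely. Hence
$W_j\bs(\RH-\mathscr H_j)$ is the open suborbifold $\Delta_j-Z$ of $\Delta$. By
Theorem~\ref{thm:explicit} and Lemma~\ref{lem:arithmetic}, the restriction of $\Phi^{-1}$ to
$\mathscr M_j$ is an isomorphism as in \eqref{eq:smooth}. It is induced by the period map,
since in the charts of Proposition~\ref{prop:chart} it equals $\iota^{-1}\circ\mathcal P$.
\end{proof}

\end{document}
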